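\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}

\let\eps=\varepsilon
\let\theta=\vartheta
\let\phi=\varphi
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title[On the Erd\H os--Rogers problem for $3$-uniform hypergraphs]
{On the Erd\H os--Rogers problem for $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f^{(3)}_{s,s+1}(N)$ be the largest $n$ such that every $K^{(3)}_{s+1}$-free $3$-uniform hypergraph on $N$ vertices has $n$ vertices spanning no $K^{(3)}_s$. Dudek and Mubayi showed that this function lies between two powers of $\log N$. The exponent is at most $1$, and a theorem of Fox and He implies that it is at least $1/2$. We prove that for every $s\ge 5$ it exceeds $1/2$, that is,
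\[
f^{(3)}_{s,s+1}(N)\ge(\log N)^{1/2+c_s}
\]
for some $c_s>0$ and all large $N$. The exact exponent remains open.

The main step concerns hypergraphs with an arbitrary forbidden clique. We show that they contain $(\log N)^{c}$ disjoint sets, each of size $(\log N)^{1/2+c}$, such that no hyperedge meets three of them. The proof is based on a randomly thinned version of the Erd\H os--Rado argument, H\"older's inequality, and dependent random choice.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Erd\H os--Rogers problem for graphs and hypergraphs}
Ramsey's theorem guarantees a large independent set in every large graph without a clique of a given size. Erd\H os and Rogers~\cite{ER62} asked how much larger a set one can find if it is merely required to avoid some smaller clique. For integers $k\le s<r$ let $f^{(k)}_{s,r}(N)$ denote the largest $n$ such that every $K_r^{(k)}$-free $k$-uniform hypergraph on $N$ vertices has a set of $n$ vertices containing no copy of $K_s^{(k)}$. For $s=k$ this is the inverse of an off-diagonal Ramsey number. The case $r=s+1$ has received the most attention, and for graphs Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV} recently established
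\[
f^{(2)}_{s,s+1}(N)=\Theta\bigl(\sqrt{N\log N}\bigr)\,.
\]

Much less is known for $k=3$. From now on all hypergraphs are $3$-uniform, we abbreviate $K_r^{(3)}$ to $K_r$, and logarithms are to the base $2$. The study of $f^{(3)}_{s,s+1}$ was begun by Dudek and Mubayi~\cite{DM14}, who proved
\[
(\log N)^{1/4}\le f^{(3)}_{s,s+1}(N)\le C_s\log N
\]
for large $N$. Conlon, Fox, and Sudakov~\cite{CFS14} raised the lower bound to $(\log N)^{1/3-o(1)}$, and Lin and Niu~\cite{LN} improved the upper bound by a factor of order $\log\log N$. The gap between these estimates is discussed in the surveys~\cite{CFS15,MS}.

\subsection{The square root barrier}
The \emph{link} of a vertex $v$ is the graph of all pairs that form a hyperedge with $v$. In a $K_{s+1}$-free hypergraph the vertex set of a clique in a link is $K_s$-free. On the other hand, Fox and He~\cite{FH21} showed that if no link has a clique on $n$ vertices, then any $(2q)^{qn}$ vertices include an independent set of size $q$. Setting $q=n$ one obtains
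\begin{equation}\label{eq:half}
f^{(3)}_{s,s+1}(N)\ge(\log N)^{1/2-o(1)}\,,
\end{equation}
and we are not aware of any better bound.

These lower bounds all descend from the greedy argument of Erd\H os and Rado~\cite{ER52}. It selects vertices one after another, and for every pair of selected vertices it may halve the set of remaining candidates. After about $\sqrt{\log N}$ selections no candidates are left. The same order of magnitude governs almost homogeneous sets in arbitrary hypergraphs~\cite{CFS11}, where random hypergraphs show that it is optimal, and blow-ups of a fixed hypergraph (see the recent work of Mubayi~\cite{Mu}). Conlon, Fox, and Sudakov~\cite{CFS12} went beyond it for tripartite structures. They proved that a hypergraph with a forbidden induced subhypergraph contains a complete or empty tripartite hypergraph with classes of size $(\log N)^{1/2+\delta}$.

\subsection{Beyond the square root}
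Our main result shows that the exponent in~\eqref{eq:half} is not the truth once $s\ge5$.

\begin{thm}\label{thm:main}
For every $s\ge5$ and all sufficiently large $N$ we have
\[
f^{(3)}_{s,s+1}(N)\ge(\log N)^{1/2+c_s}\,,\qquad\text{where } c_s=\frac1{50(s+1)^3}\,.
\]
\end{thm}

We stress that this does not close the gap to the upper bound, and that our proof gives no improvement for $s\in\{3,4\}$.

The $K_s$-free set we find is either a clique in a link, or a union of many independent sets such that no hyperedge meets three of them. The latter structure is provided by the following result. In contrast to~\cite{CFS12}, the number of classes may be a power of their size, and the classes may be taken from any sufficiently rich family.

\begin{thm}\label{thm:partite}
For every $r\ge4$ there exists $t_0$ such that the following holds for all integers $t\ge t_0$ and $q\ge t^{10r^3}$. Let $H$ be a $K_r$-free hypergraph on $N$ vertices, and let $\cF$ be a family of $q$-element sets of vertices such that any $B$ vertices of $H$ include a member of~$\cF$. If
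\[
N\ge 2^{14q^2/t}B^3\,,
\]
then there are pairwise disjoint sets $X_1,\dots,X_t\in\cF$ such that no hyperedge of $H$ meets three of them.
\end{thm}

If $\cF$ consists of all $q$-element sets, we may take $B=q$. Thus for some $c=c(r)>0$ every large $K_r$-free hypergraph contains an empty multipartite hypergraph with at least $(\log N)^c$ classes of size at least $(\log N)^{1/2+c}$.

The assumption that $H$ is $K_r$-free enters the proof of Theorem~\ref{thm:partite} only through the next statement. It yields sets of polynomially small density that are polynomially larger than $\sqrt{\log N}$, and it may be useful elsewhere.

\begin{thm}\label{thm:sparse}
For every $r\ge4$ there exists $\eps_0>0$ such that for all $\eps\in(0,\eps_0]$ and all integers $M\ge\eps^{-2r^3}$ every $K_r$-free hypergraph with at least $2^{\eps M^2}$ vertices has $M$ vertices spanning at most $\eps M^3$ hyperedges.
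\end{thm}

\subsection*{Organisation}
Theorem~\ref{thm:sparse} is proved in Section~\ref{sec:sparse}. There we run the Erd\H os--Rado argument, but carry out only a sparse random selection of its expensive steps. In Section~\ref{sec:crossing} we pass from sets with few hyperedges to partite structures without any crossing hyperedge. In Section~\ref{sec:proof} we replace the classes of such a structure by members of $\cF$ and deduce Theorems~\ref{thm:main} and~\ref{thm:partite}. Section~\ref{sec:remarks} contains a further application and some open questions.

\section{Sparse sets in clique-free hypergraphs}\label{sec:sparse}

For distinct vertices $u$ and $v$ of a hypergraph $H$ we write $N(u,v)$ for the set of vertices $w$ such that $uvw$ is a hyperedge. In the Erd\H os--Rado argument every pair $u,v$ of selected vertices is treated by restricting the set of candidates either to $N(u,v)$ or to its complement. As in the work of Conlon, Fox, and Sudakov~\cite{CFS10}, we choose the complement only if it contains almost all candidates, so that these steps are cheap.

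Most of the other pairs will not be treated at all. The few that are treated form a graph without a copy of $K^{(2)}_{r-1}$. Since they are chosen at random, the graph of all expensive pairs has few such cliques, and therefore it has a large sparse subset.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\eps$ be sufficiently small in terms of $r$, let $M$ and a $K_r$-free hypergraph $H$ with at least $2^{\eps M^2}$ vertices be given, and set
\[
k=r-1\,,\qquad L=\lceil\eps^{-k}M\rceil\,,\qquad\text{and}\qquad p=\eps^{2k+2}\,.
\]
For $1\le i<j\le L$ let $\xi_{ij}\in\{0,1\}$ be independent random variables with $\PP(\xi_{ij}=1)=p$.

We select vertices $v_1,\dots,v_L$ in $L$ rounds while maintaining a set $U$ of candidates. Initially $U=V(H)$. In round $j$ we remove from $U$ its first vertex in some fixed ordering and call it $v_j$. Then for $i=1,\dots,j-1$ in turn we consider $R=U\cap N(v_i,v_j)$ and proceed as follows.
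\begin{itemize}
\item If $|R|\le p|U|$, we call the pair $ij$ \emph{light} and replace $U$ by $U\setminus R$.
\item Otherwise we call $ij$ \emph{heavy}. If $\xi_{ij}=1$ we replace $U$ by $R$, and if $\xi_{ij}=0$ we leave $U$ unchanged.
\end{itemize}
Should $U$ be empty at the start of a round, we stop and declare all remaining pairs light. Let $G$ be the graph on $[L]$ formed by the heavy pairs, and let $S\subseteq G$ consist of the heavy pairs with $\xi_{ij}=1$. For a graph $F$ on $[L]$ and $I,J\subseteq[L]$ we denote by $e_F(I,J)$ the number of pairs $(i,j)\in I\times J$ with $ij\in E(F)$.

We claim that with positive probability
\begin{equation}\label{eq:coins}
\sum_{i<j}\xi_{ij}\le pL^2
\end{equation}
and
\begin{equation}\label{eq:cut}
\bigl|e_S(I,J)-p\,e_G(I,J)\bigr|\le 3L^{3/2}\qquad\text{for all } I,J\subseteq[L]\,.
\end{equation}
By Markov's inequality,~\eqref{eq:coins} fails with probability less than $1/2$. For fixed $I$ and $J$ we have
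\[
e_S(I,J)-p\,e_G(I,J)=\sum_{i<j}c_{ij}\,\mathbf 1[ij\text{ is heavy}]\,(\xi_{ij}-p)
\]
with constants $c_{ij}\in\{0,1,2\}$. Whether $ij$ is heavy depends only on the random variables of the pairs considered before $ij$. Hence, in the order of the process, the summands are fewer than $L^2/2$ martingale differences of absolute value at most $2$. By Azuma's inequality and the union bound,~\eqref{eq:cut} fails with probability at most $4^L\cdot2\mathrm e^{-9L/4}<1/2$. This proves the claim, and we fix an outcome satisfying~\eqref{eq:coins} and~\eqref{eq:cut}.

Next we check that the process does not run out of candidates. As long as $|U|\ge2$, removing a vertex decreases $\log|U|$ by at most $1$. A light pair decreases $\log|U|$ by at most $-\log(1-p)\le2p$, and an edge of $S$ decreases it by at most $\log(1/p)$. Since $L\le\eps^2M^2$ and $pL^2\le4\eps^2M^2$, it follows from~\eqref{eq:coins} that the total decrease is at most
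\[
L+pL^2+pL^2\log(1/p)\le\eps^2M^2\bigl(5+4(2k+2)\log(1/\eps)\bigr)\le\eps M^2-1\,.
\]
Consequently $|U|\ge2$ holds throughout. Let $v_{L+1}$ be any vertex of the final set~$U$. For $1\le i<j<\ell\le L+1$ the construction ensures that
\begin{enumerate}
\item[(a)] if $ij$ is light, then $v_iv_jv_\ell$ is not a hyperedge, and
\item[(b)] if $ij\in E(S)$, then $v_iv_jv_\ell$ is a hyperedge.
\end{enumerate}
By~(b), a clique on $k$ vertices in $S$ would yield, together with $v_{L+1}$, a copy of $K_r$ in $H$. So $S$ has no such clique.

We transfer this information to $G$ by the usual counting argument for the cut norm (see, e.g.,~\cite{Lo}). For a graph $F$ on $[L]$ let $\kappa(F)$ be the probability that $k$ independent uniformly random vertices $x_1,\dots,x_k$ are pairwise adjacent in $F$. In
\[
\kappa(S)=\EE\prod_{a<b}\mathbf 1_S(x_a,x_b)
\]
we replace the factors $\mathbf 1_S(x_a,x_b)$ by $p\mathbf 1_G(x_a,x_b)$ one at a time. When all variables other than $x_a$ and $x_b$ are fixed, the product of the other factors has the form $g(x_a)h(x_b)$ with functions $g,h\colon[L]\to[0,1]$. Such functions are convex combinations of indicator functions, so by~\eqref{eq:cut} each replacement changes the expectation by at most $3L^{-1/2}$. As $\kappa(S)=0$, we arrive at
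\begin{equation}\label{eq:upper}
p^{\binom k2}\kappa(G)\le3\tbinom k2L^{-1/2}\,.
\end{equation}

Now assume for contradiction that any $M$ vertices span more than $\eps M^2$ edges of $G$. By averaging, every set $I\subseteq[L]$ with $|I|\ge M$ spans at least $\eps|I|^2$ edges. Hence at least $\eps|I|$ of its vertices have at least $\eps|I|$ neighbours in $I$. We choose $x_1,\dots,x_k$ successively, each time applying this observation to the common neighbourhood of the previous vertices. After $j<k$ choices this neighbourhood has size at least $\eps^jL\ge M$, and there are at least $\eps^{j+1}L$ possibilities for $x_{j+1}$. Therefore $\kappa(G)\ge\eps^{k(k+1)/2}$, and~\eqref{eq:upper} leads to
\[
\eps^{-r^3}\le M^{1/2}\le L^{1/2}\le3\tbinom k2\,\eps^{-k(k+1)(k-1/2)}\le3\tbinom k2\,\eps^{1-r^3}\,,
\]
which is false for small $\eps$.

So some set $I\subseteq[L]$ of size $M$ contains at most $\eps M^2$ heavy pairs. By~(a), the two smallest indices of any hyperedge within $\{v_i\colon i\in I\}$ form a heavy pair. Thus this set spans at most $\eps M^3$ hyperedges.
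\end{proof}

\section{Eliminating crossing hyperedges}\label{sec:crossing}

Let $H$ be a hypergraph with vertex set $V$. A \emph{$(t,m)$-array} is a $t\times m$ matrix with entries in $V$, where repetitions are allowed. In a \emph{random} array the entries are independent and uniformly distributed. A triple of positions is \emph{crossing} if it meets three different rows, and for an array $\mathbf a$ we let $e(\mathbf a)$ be the number of crossing triples whose entries form a hyperedge. The aim of this section is the following estimate.

\begin{prop}\label{prop:arrays}
For every $r\ge4$ there exists $t_0$ such that for all integers $t\ge t_0$ and $m\ge t^{10r^3}$ a random $(t,m)$-array $\mathbf a$ in a $K_r$-free hypergraph with at least $2^{m^2/t}$ vertices satisfies
\[
\PP\bigl(e(\mathbf a)=0\bigr)\ge2^{-m^3/t}\,.
\]
\end{prop}

The point is the factor $1/t$ in the exponent. We shall use a standard sampling argument, both here and in the next section.

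\begin{fact}\label{fact:sample}
Let $\cF$ be a family of $q$-element sets, and let $W$ be a set with $|W|\ge B^2$ such that any $B$ elements of $W$ include a member of $\cF$. Then the entries of a uniformly random $q$-tuple in $W^q$ form a member of $\cF$ with probability at least $1/(2B^q)$.
\end{fact}

\begin{proof}
With probability at least $1/2$, a sequence of $B$ independent random elements of $W$ has no repetitions. In this case one of its at most $B^q$ subsequences of length $q$ enumerates a member of $\cF$.
\end{proof}

We also need that complete tripartite hypergraphs are weakly norming (see Hatami~\cite{Ha} and Conlon and Lee~\cite{CL}). We include the short proof of the version required here. Let $\omega$ be a random element of a finite set $\Omega$. Independently of $\omega$ and of each other, choose $x_\alpha$, $y_\beta$, $z_\gamma\in V$ uniformly for $\alpha,\beta,\gamma\in[m]$. For $g\colon\Omega\times V^3\to[0,\infty)$ put
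\[
\|g\|=\Bigl(\EE\prod_{\alpha,\beta,\gamma}g(\omega,x_\alpha,y_\beta,z_\gamma)\Bigr)^{1/m^3}.
\]

\begin{lemma}\label{lem:holder}
For any functions $g_{\alpha\beta\gamma}\colon\Omega\times V^3\to[0,\infty)$ we have
\[
\EE\prod_{\alpha,\beta,\gamma}g_{\alpha\beta\gamma}(\omega,x_\alpha,y_\beta,z_\gamma)\le\prod_{\alpha,\beta,\gamma}\|g_{\alpha\beta\gamma}\|\,.
\]
\end{lemma}

\begin{proof}
Averaging first over $x_1,\dots,x_m$ turns the left-hand side into $\EE\prod_\alpha F_\alpha$, where
\[
F_\alpha=\frac1{|V|}\sum_{x\in V}\prod_{\beta,\gamma}g_{\alpha\beta\gamma}(\omega,x,y_\beta,z_\gamma)\,.
\]
By H\"older's inequality this is at most $\prod_\alpha(\EE F_\alpha^m)^{1/m}$. Moreover,
\[
\EE F_\alpha^m=\EE\prod_{\alpha',\beta,\gamma}g_{\alpha\beta\gamma}(\omega,x_{\alpha'},y_\beta,z_\gamma)
\]
is an expression of the original kind in which the functions do not depend on the index $\alpha'$. Repeating the argument for the second and third index gives the result.
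\end{proof}

The next lemma holds for every hypergraph. It says that forbidding crossing hyperedges is not much more expensive than penalising them.

\begin{lemma}\label{lem:hard}
Let $t\ge3$, $\theta=t^{-3}$, and $\zeta\in[0,1/2]$. If a random $(t,m)$-array $\mathbf a$ satisfies $\EE\,\theta^{e(\mathbf a)}\ge(1-\zeta)^{m^3}$, then
\[
\PP\bigl(e(\mathbf a)=0\bigr)\ge(1-2\zeta)^{m^3}\,.
\]
\end{lemma}

\begin{proof}
Enumerate the triples of rows as $T_1,\dots,T_\tau$, where $\tau=\binom t3$, and let $e_h$ be the contribution to $e(\mathbf a)$ of the crossing triples with rows $T_h$. For $0\le\ell\le\tau$ set
\[
w_\ell=\prod_{h\le\ell}\mathbf 1[e_h=0]\prod_{h>\ell}\theta^{e_h}
\qquad\text{and}\qquad
\rho_\ell=(\EE w_\ell)^{1/m^3}\,.
\]
Then $\rho_0\ge1-\zeta$, and we need to show $\rho_\tau\ge1-2\zeta$. We shall prove
\begin{equation}\label{eq:step}
\rho_{\ell-1}\le\theta+(1-\theta)\rho_\ell\qquad\text{for all }\ell\in[\tau]\,.
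\end{equation}

Fix $\ell$. Denote the three rows in $T_\ell$ by $(x_\alpha)$, $(y_\beta)$, and $(z_\gamma)$, and let $\omega$ be the rest of the array. Put $\phi(x,y,z)=0$ if $xyz$ is a hyperedge and $\phi(x,y,z)=1$ otherwise. The common part
\[
u=\prod_{h<\ell}\mathbf 1[e_h=0]\prod_{h>\ell}\theta^{e_h}
\]
of $w_{\ell-1}$ and $w_\ell$ is a product with one factor for every crossing triple whose set of rows is not $T_\ell$. Depending only on this set of rows, the factor is the value of either $\phi$ or $\theta^{1-\phi}$ at the three entries. Each of these triples meets at most two of the rows in $T_\ell$, and each of them at most once. Grouping the factors accordingly, we find functions $g_0,\dots,g_{23}$ with values in $[0,1]$, which also depend on $\omega$, such that
\[
u=g_0\prod_\alpha g_1(x_\alpha)\prod_\beta g_2(y_\beta)\prod_\gamma g_3(z_\gamma)
\prod_{\alpha,\beta}g_{12}(x_\alpha,y_\beta)\prod_{\alpha,\gamma}g_{13}(x_\alpha,z_\gamma)\prod_{\beta,\gamma}g_{23}(y_\beta,z_\gamma)\,.
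\]
Hence $u=\prod_{\alpha,\beta,\gamma}g(\omega,x_\alpha,y_\beta,z_\gamma)$ holds for
\[
g=g_0^{1/m^3}\,(g_1g_2g_3)^{1/m^2}\,(g_{12}g_{13}g_{23})^{1/m}\,.
\]
Note that $\|g\|\le1$ and $\|g\phi\|=\rho_\ell$. Owing to $\theta^{1-\phi}=\theta+(1-\theta)\phi$ we have
\[
w_{\ell-1}=\prod_{\alpha,\beta,\gamma}\bigl(\theta g+(1-\theta)g\phi\bigr)(\omega,x_\alpha,y_\beta,z_\gamma)\,.
\]
Expanding this product and applying Lemma~\ref{lem:holder} to each of the $2^{m^3}$ terms we obtain
\[
\EE w_{\ell-1}\le\bigl(\theta\|g\|+(1-\theta)\|g\phi\|\bigr)^{m^3}\,,
\]
and~\eqref{eq:step} follows.

Inequality~\eqref{eq:step} can be rewritten as $(1-\theta)(1-\rho_\ell)\le1-\rho_{\ell-1}$. Since $(1-\theta)^\tau\ge1-\tau\theta\ge1/2$, we conclude $1-\rho_\tau\le2(1-\rho_0)\le2\zeta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arrays}]
Let $t$ be large and set $\eps=t^{-5}$, $M=tm$, and $B=\lceil2^{\eps M^2}\rceil$. Then $M\ge\eps^{-2r^3}$, so by Theorem~\ref{thm:sparse} any $B$ vertices include $M$ vertices spanning at most $\eps M^3$ hyperedges. As $\eps M^2=m^2/t^3$, the hypergraph has at least $B^2$ vertices. Fact~\ref{fact:sample}, applied to the $M$ entries of $\mathbf a$, yields
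\[
\PP\bigl(e(\mathbf a)\le\eps M^3\bigr)\ge\frac1{2B^M}\ge2^{-2\eps M^3}\,.
\]
Using $\eps M^3=m^3/t^2$ and $2^{-\zeta}\ge1-\zeta$ we infer for $\theta=t^{-3}$ that
\[
\EE\,\theta^{e(\mathbf a)}\ge2^{-\zeta m^3}\ge(1-\zeta)^{m^3}\,,\qquad\text{where }\zeta=\frac{2+3\log t}{t^2}\,.
\]
For large $t$ we have $1-2\zeta\ge2^{-4\zeta}\ge2^{-1/t}$, and Lemma~\ref{lem:hard} completes the proof.
\end{proof}

\section{Finding $K_s$-free sets}\label{sec:proof}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:partite}. For this we need the result of Fox and He~\cite{FH21} mentioned in the introduction. For completeness we prove it with a slightly weaker constant.

\begin{lemma}[Fox and He]\label{lem:FH}
Let $n,q\ge2$. If no link of a hypergraph contains a clique on $n$ vertices, then any $(4q)^{qn}$ vertices include an independent set of size $q$.
\end{lemma}

\begin{proof}
We maintain a set $U$ of candidates, initially the given set, an initially empty set $Q$, and a set $C_a$ for every $a\in Q$. While $|Q|<q$ we remove a vertex $v$ from $U$ and distinguish two cases. If some $a\in Q$ satisfies $|U\cap N(a,v)|\ge|U|/(2q)$, we add $v$ to $C_a$ and replace $U$ by $U\cap N(a,v)$. Otherwise we delete $\bigcup_{a\in Q}N(a,v)$ from $U$, add $v$ to $Q$, and set $C_v=\varnothing$.

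The set $Q$ is always independent. Each $C_a$ is a clique in the link of $a$, whence $|C_a|<n$. So as long as $|Q|<q$, at most $(q-1)n$ steps have been taken. A step that starts with $|U|\ge2$ retains at least $|U|/(4q)$ candidates. Thus the process continues until $|Q|=q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $r=s+1$ and $\gamma=1/(10r^3)$. Given a large $N$, let $q$ be the largest integer with $q^{2+\gamma}(\log q)^2\le\log N$, and set
\[
t=\lfloor q^\gamma\rfloor\qquad\text{and}\qquad n=tq\,.
\]
Then $n=(\log N)^{(1+\gamma)/(2+\gamma)-o(1)}$ and
\[
\frac{1+\gamma}{2+\gamma}=\frac12+\frac{\gamma}{4+2\gamma}>\frac12+\frac\gamma5=\frac12+c_s\,.
\]
It therefore suffices to find a $K_s$-free set of size $n$ in a given $K_{s+1}$-free hypergraph $H$ on $N$ vertices.

If the link of some vertex $v$ has a clique on $n$ vertices, then these vertices are as desired, because a copy of $K_s$ among them would form a $K_{s+1}$ with $v$. Otherwise Lemma~\ref{lem:FH} tells us that any $B=(4q)^{qn}$ vertices include an independent set of size $q$. For large $N$ we have
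\[
\log\bigl(2^{14q^2/t}B^3\bigr)=\frac{14q^2}t+3tq^2\log(4q)\le q^{2+\gamma}(\log q)^2\le\log N\,.
\]
Hence Theorem~\ref{thm:partite} provides disjoint independent sets $X_1,\dots,X_t$ of size $q$ such that no hyperedge meets three of them. Any five vertices of their union either meet three of the sets or include three vertices of the same set. In both cases they contain a triple that is not a hyperedge. So the union is a $K_5$-free set of size $n$, and since $s\ge5$ it is $K_s$-free.
\end{proof}

It remains to prove Theorem~\ref{thm:partite}. We shall replace the rows of a random array one by one with members of $\cF$, by means of the following lemma. What matters is that the loss in probability does not depend on $B$. The proof uses dependent random choice (see~\cite{FS11}).

\begin{lemma}\label{lem:subst}
Let $q\ge1$, $m=3q$, and $\Delta\ge0$. Let $V$ be a set of size $N\ge2^{5+\Delta/(2q)}B^3$, and let $\cF$ be a family of $q$-element sets such that any $B$ elements of $V$ include a member of $\cF$. If a random set $A\subseteq V$ satisfies
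\[
\EE\,(|A|/N)^m\ge2^{-\Delta}\,,
\]
then there exists $X\in\cF$ with $\PP(X\subseteq A)\ge2^{-\Delta-m}$.
\end{lemma}

\begin{proof}
For $j\ge1$ let $E_j$ be the event $2^{-j}<|A|/N\le2^{1-j}$. The assumption gives $\sum_j\PP(E_j)2^{(1-j)m}\ge2^{-\Delta}$. As $\sum_j2^{-j}=1$, there is some $j\ge1$ with
\begin{equation}\label{eq:Ej}
\PP(E_j)\ge2^{-\Delta-j+(j-1)m}\,.
\end{equation}
The left-hand side is at most $1$, so $(j-1)(m-1)\le\Delta+1$. Since $m-1\ge2q$, this implies $j\le2+\Delta/(2q)$.

Let $h$ be the least positive integer with $2^{jh}\ge4B$, so that $2^{jh}\le2^{j+2}B$. Let $W$ be the intersection of $h$ independent copies of $A$, each conditioned on $E_j$. By convexity,
\[
\EE|W|=\sum_{v\in V}\PP(v\in A\mid E_j)^h\ge2^{-jh}N
\qquad\text{and}\qquad
\EE|W|^q\ge(2^{-jh}N)^q\,.
\]
Call a tuple in $V^q$ \emph{rare} if, conditioned on $E_j$, it belongs to $A^q$ with probability less than $2^{-2jq}$. The number $Y$ of rare tuples in $W^q$ satisfies
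\[
\EE Y\le2^{-2jqh}N^q\le(4B)^{-q}(2^{-jh}N)^q\,.
\]
Consequently,
\[
\EE\bigl(|W|^q-2B^qY\bigr)\ge(1-2\cdot4^{-q})(2^{-jh}N)^q\ge(2^{-jh-1}N)^q\,,
\]
and we fix an outcome for which $|W|^q-2B^qY$ is at least this large. Then
\[
|W|\ge2^{-jh-1}N\ge\frac N{2^{j+3}B}\ge B^2
\qquad\text{and}\qquad
Y<\frac{|W|^q}{2B^q}\,.
\]
By Fact~\ref{fact:sample}, some tuple that is not rare enumerates a set $X\in\cF$. Together with~\eqref{eq:Ej} and $m\ge2q+1$ this shows
\[
\PP(X\subseteq A)\ge2^{-2jq}\,\PP(E_j)\ge2^{-\Delta-m+j(m-1-2q)}\ge2^{-\Delta-m}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partite}]
Let $t$ be large, and set $m=3q$ and $\Delta_i=m^3/t+im$. We say that a sequence of sets of vertices is \emph{free} if no three vertices taken from three different terms of the sequence form a hyperedge. Let $R_1,\dots,R_t$ be the sets of entries in the rows of a random $(t,m)$-array. We show by induction on $i=0,\dots,t$ that there are pairwise disjoint $X_1,\dots,X_i\in\cF$ with
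\begin{equation}\label{eq:ind}
\PP\bigl((X_1,\dots,X_i,R_{i+1},\dots,R_t)\text{ is free}\bigr)\ge2^{-\Delta_i}\,.
\end{equation}
For $i=t$ no randomness is left, so that $(X_1,\dots,X_t)$ is free and the theorem follows.

Since $N\ge2^{9q^2/t}=2^{m^2/t}$, the case $i=0$ is Proposition~\ref{prop:arrays}. Now suppose that~\eqref{eq:ind} holds for some $i<t$, and consider the random set
\[
A=\bigl\{v\in V(H)\colon(X_1,\dots,X_i,\{v\},R_{i+2},\dots,R_t)\text{ is free}\bigr\}\,.
\]
For every nonempty set $X$, the sequence $(X_1,\dots,X_i,X,R_{i+2},\dots,R_t)$ is free if and only if $X\subseteq A$. As $R_{i+1}$ is independent of $A$, inequality~\eqref{eq:ind} asserts that $\EE(|A|/N)^m\ge2^{-\Delta_i}$.

Let $\cF'$ consist of the members of $\cF$ that are disjoint from $X_1\cup\dots\cup X_i$. Because of $B\ge q$, any $B'=2tB$ vertices include a member of $\cF'$. Moreover, $q\ge t^{10r^3}$ yields
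\[
5+\frac{\Delta_i}{2q}+3\log(2t)\le\frac{27q^2}{2t}+\frac{3t}2+5+3\log(2t)\le\frac{14q^2}t\,,
\]
and hence $N\ge2^{5+\Delta_i/(2q)}(B')^3$. Lemma~\ref{lem:subst} provides $X_{i+1}\in\cF'$ with
\[
\PP(X_{i+1}\subseteq A)\ge2^{-\Delta_i-m}=2^{-\Delta_{i+1}}\,,
\]
which is~\eqref{eq:ind} for $i+1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{Larger forbidden cliques}
Theorem~\ref{thm:partite} also compares different Erd\H os--Rogers functions. Below the scale $\sqrt{\log N}$, roughly doubling the size of the clique to be avoided gains a polynomial factor.

\begin{cor}
Let $s\ge3$ and $r\ge2s$. If $N$ is sufficiently large and
\[
q=\min\bigl\{f^{(3)}_{s,r}(\lfloor N^{1/4}\rfloor),\lfloor\sqrt{\log N}\rfloor\bigr\}\,,
\]
then $f^{(3)}_{2s-1,r}(N)\ge q\lfloor q^{1/(10r^3)}\rfloor$.
\end{cor}

\begin{proof}
By Ramsey's theorem $q$ tends to infinity with $N$. Set $t=\lfloor q^{1/(10r^3)}\rfloor$ and $B=\lfloor N^{1/4}\rfloor$, and let $\cF$ be the family of $K_s$-free sets of size $q$ in a given $K_r$-free hypergraph. For large $N$ we have $2^{14q^2/t}\le N^{1/4}$, so Theorem~\ref{thm:partite} applies. A clique in the union of the resulting sets meets at most two of them, and hence it has at most $2s-2$ vertices.
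\end{proof}

\subsection{The cases $s=3$ and $s=4$}
For $s=4$ the set constructed in the proof of Theorem~\ref{thm:main} may contain copies of $K_4$ with two vertices in each of two classes. We do not know how to exclude them for polynomially many classes simultaneously. For $s=3$ a bound of the form $(\log N)^{1/2+c}$ would improve the exponent in the estimate $2^{O(n^2\log n)}$ of Conlon, Fox, and Sudakov~\cite{CFS10} for the Ramsey number of $K_4$ versus $K_n$.

\subsection{The true exponent}
We made no attempt to optimise $c_s$. However, our argument uses only one property of $K_r$ in Theorem~\ref{thm:sparse}, namely that it is a clique of bounded size, and the resulting gain tends to zero as $s$ grows. One would rather expect the problem to become easier for large $s$.

\begin{quest}
Is there an absolute constant $c>0$ such that for every sufficiently large fixed $s$ we have $f^{(3)}_{s,s+1}(N)\ge(\log N)^{1/2+c}$ for all large $N$? Is it even true that $f^{(3)}_{s,s+1}(N)=(\log N)^{1-o(1)}$?
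\end{quest}

\end{document}
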